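# The Bayes–Nash price of anarchy of the uniform price auction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uniform price auction for identical units and submodular bidders. We prove that, under no-overbidding and over arbitrary (possibly correlated) priors, its Bayes–Nash price of anarchy is exactly $2.25500\ldots$. The best previous upper bound was $3.1462$, proved for independent priors. For undominated strategies we obtain the smaller bound $2.14619\ldots$, which is exact if the supply may be uncertain. Under complete information, we extend the tight bound $e/(e-1)$ of Markakis and Telelis from pure to mixed and correlated equilibria in undominated strategies.

## 1. Model and results

### 1.1 The auction

There are $k$ identical units and $n\ge2$ bidders. Bidder $i$ has a valuation $v_i$ with $v_i(0)=0$ and marginal values $m_i(t)=v_i(t)-v_i(t-1)$ satisfying $m_i(1)\ge\dots\ge m_i(k)\ge0$. He submits marginal bids $b_i(1)\ge\dots\ge b_i(k)\ge0$. Entries beyond the end of a vector are zero.

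The $k$ highest bids win. Ties are broken by a fixed order on the bidders and then by unit index. Bidder $i$ receives $x_i(b)$ units and pays the highest losing bid $p(b)$ for each, so his utility is
$$u_i(b)=v_i(x_i(b))-x_i(b)\,p(b).$$
We write $\mathrm{SW}=\sum_i v_i(x_i(b))$ for the welfare and $\mathrm{OPT}$ for the maximum welfare of an allocation.

We use two standard conditions on bids:

- **No-overbidding (NO):** $\sum_{t\le x}b_i(t)\le v_i(x)$ for all $x$.
- **Marginal no-overbidding (MNO):** $b_i(t)\le m_i(t)$ for all $t$.

Every bid that is not weakly dominated satisfies MNO [MT, Lemma 1], and MNO implies NO.

Call a random pair $(v,b)$ with $\mathbb E[\mathrm{OPT}]<\infty$ a **coarse equilibrium** if
$$\mathbb E[u_i(b)]\ge \mathbb E[u_i(c(v_i),b_{-i})]$$
for every bidder $i$ and every measurable map $c$ from valuations to bids. This includes all mixed Bayes–Nash equilibria under any joint prior on valuations. It also includes all coarse correlated equilibria under complete information. The **price of anarchy** of a class of equilibria is the supremum of $\mathbb E[\mathrm{OPT}]/\mathbb E[\mathrm{SW}]$ over the class.

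### 1.2 Previous results

- Markakis and Telelis [MT] proved the tight bound $e/(e-1)$ for pure Nash equilibria in undominated strategies. For Bayes–Nash equilibria with independent priors, they proved $4-2/k$ in undominated strategies and $4$ under NO. This improved the bound $4e/(e-1)$ of Syrgkanis and Tardos [ST].
- De Keijzer, Markakis, Schäfer and Telelis [KMST] improved the bound under NO, for independent priors, to $3.1462$. To my knowledge this is still the best Bayes–Nash bound, even for undominated strategies.
- Birmpas, Markakis, Telelis and Tsikiridis [BMTT] determined the price of anarchy of pure Nash equilibria under NO, which is approximately $2.1885$. This is also the best known Bayes–Nash lower bound.
- Kroll, Schäfer and Tsikiridis [KST] recently obtained the same constant $2.1885$ for complete-information coarse correlated equilibria, even with budgets. They consider uniform bidding, in which a bid consists of one price and one quantity.

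### 1.3 New results

Let $\alpha=2.25500\ldots$ and $\gamma=2.14619\ldots$ be the unique solutions greater than $2$ of
$$(\alpha-1)\ln\frac{\alpha-1}{\alpha-2}=2,\qquad \gamma-\ln(1+\gamma)=1 .$$
The constant of [KMST] is exactly $1+\gamma$.

**Theorem 1 (no-overbidding).**

(a) Every coarse equilibrium whose bids satisfy NO has $\mathbb E[\mathrm{OPT}]\le\alpha\,\mathbb E[\mathrm{SW}]$.

(b) The constant $\alpha$ is best possible, already for pure Bayes–Nash equilibria with finitely supported correlated priors.

**Theorem 2 (undominated strategies).**

(a) Every coarse equilibrium whose bids satisfy MNO has $\mathbb E[\mathrm{OPT}]\le\gamma\,\mathbb E[\mathrm{SW}]$.

(b) Some pure Bayes–Nash equilibrium in undominated strategies, with a finitely supported correlated prior, has $\mathbb E[\mathrm{OPT}]>2.02\,\mathbb E[\mathrm{SW}]$.

(c) Suppose the number of units is random, unobserved by the bidders, and possibly correlated with their valuations. Then (a) still holds, and $\gamma$ is best possible for pure Bayes–Nash equilibria in undominated strategies.

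**Theorem 3 (complete information).** Every correlated equilibrium whose bids satisfy MNO has $\mathbb E[\mathrm{SW}]\ge(1-1/e)\,\mathrm{OPT}$. In particular, this holds for mixed Nash equilibria in undominated strategies. The bound is tight by the pure equilibria of [MT, Theorem 2].

In the independent-priors model of [MT] and [KMST], the upper bound therefore falls from $3.1462$ to $2.1462$ in undominated strategies, and to below $2.2551$ under NO. I do not determine the exact constants for independent priors. There the known lower bounds remain $e/(e-1)$ and approximately $2.1885$, respectively.

The equilibria in Theorem 1(b) use only uniform bids. They show that the constant $2.1885$ of [BMTT, KST] does not extend to correlated priors under either bidding interface.

Our upper bounds use only deviations satisfying MNO, and our lower-bound equilibria resist all deviations. It therefore makes no difference whether NO and MNO restrict the strategy spaces or only select among equilibria.

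### 1.4 Approach

Each bidder deviates to $\theta m_i$, where $\theta$ is random with density proportional to $1/(1-\theta)$. This density is familiar from [LP, ST, KMST]. Handling correlation through deviations that depend only on a bidder's own type is an idea of Lucier and Paes Leme [LP].

The new step is to bound what the deviation costs on the units the bidder *already wins*. We give two bounds, and use one or the other according to whether the unit belongs to the optimal allocation.

The lower bounds use a branching prior. Each opportunity for a bidder to gain by demanding more is paired with a state, indistinguishable to him, in which doing so only raises his price.

## 2. Upper bounds

Fix profiles $v$ and $b$, and write $x_i=x_i(b)$ and $p=p(b)$. For $1\le t\le k$, let $s_i(t)$ be the $(k-t+1)$-st highest bid in $b_{-i}$. It is nondecreasing in $t$.

Suppose bidder $i$ bids $c$ against $b_{-i}$ and obtains $x'$ units at price $p'$. The auction rules give two facts.

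- **(F1)** Whether he wins a $t$-th unit depends only on $c(t)$ and $b_{-i}$. He wins it if $c(t)>s_i(t)$.
- **(F2)** We have $s_i(t)\le p'\le c(t)$ for $t\le x'$. The winning bids of the other bidders are $s_i(x'+1),\dots,s_i(k)$.

Let $(y_i)$ be an optimal allocation of all $k$ units, and put
$$S=\{(i,t):1\le t\le x_i\},\qquad O=\{(i,t):1\le t\le y_i\}.$$
For a set $A$ of pairs, write $m(A)=\sum_{(i,t)\in A}m_i(t)$, and define $b(A)$ and $s(A)$ in the same way. Then
$$\mathrm{OPT}-\mathrm{SW}=m(O\setminus S)-m(S\setminus O).\tag{1}$$

The following observation is essentially in [MT, Appendix B].

**Lemma 4.** $s(O\setminus S)\le b(S\setminus O)$.

*Proof.* Since $|S|=|O|$, we can partition $S\setminus O$ into sets $A_i$ of size $y_i-x_i$, one for each bidder with $y_i>x_i$. Such a bidder has no pair in $S\setminus O$, so the bids in $A_i$ are winning bids of other bidders. By (F2), the $y_i-x_i$ smallest such bids are $s_i(x_i+1),\dots,s_i(y_i)$. Their sum is at most $b(A_i)$. Sum over $i$. ∎

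For $L>1$, let $\omega$ be the measure on $[0,1/L]$ with density $L/(1-\theta)$, and let $Z=L\ln\frac{L}{L-1}$. Then
$$\int d\omega=Z,\qquad \int(1-\theta)\,d\omega=1,\qquad \int\theta\,d\omega=Z-1 .$$
Define the weighted gain from deviating by
$$D_i=\int\bigl[u_i(\theta m_i,b_{-i})-u_i(b)\bigr]\,d\omega(\theta).$$
In a coarse equilibrium, $\mathbb E[D_i]\le0$ for every $i$.

**Lemma 5.** Suppose that $L\le Z\le L+1$ and that $b_i$ satisfies NO. There are real numbers $\ell_i(t)$, for $1\le t\le x_i$, such that
$$D_i\ge\sum_{t=x_i+1}^{k}\bigl(m_i(t)-Ls_i(t)\bigr)^+-\sum_{t=1}^{x_i}\ell_i(t).\tag{2}$$
Each of them satisfies both
$$\ell_i(t)\le (Z-1)\,m_i(t)\tag{3}$$
and
$$\ell_i(t)\le L\,v_i(x_i)/x_i.\tag{4}$$

*Proof.* We drop the index $i$. Let the bid $\theta m$ win $x_\theta$ units at price $p_\theta$. Its utility is $\sum_{t\le k} g_t(\theta)$, where
$$g_t(\theta)=(m(t)-p_\theta)\,\mathbf 1[x_\theta\ge t].$$
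By (F1) and (F2),
$$g_t(\theta)\ge(1-\theta)\,m(t)\,\mathbf 1[\theta m(t)>s(t)]\ge0 .$$
Integrating gives
$$\int g_t\,d\omega\ge\bigl(m(t)-Ls(t)\bigr)^+ .\tag{5}$$
For $t\le x$, define
$$\ell(t)=\int\bigl(m(t)-p-g_t(\theta)\bigr)\,d\omega .$$
Then (2) follows by applying (5) to each $t>x$.

*Proof of (3).* For $t\le x$ we have $s(t)\le p$. By (5) and $Z\ge L$,
$$\ell(t)\le Z(m(t)-p)-(m(t)-Lp)\le (Z-1)\,m(t).$$

*Proof of (4).* Put $a=v(x)/x$. NO gives $p\le b(x)\le a$, and submodularity gives $m(x+1)\le a$.

After the deviation, at most $x$ of the bidder's own bids exceed $\theta m(x+1)$. At most $k-x$ of the other bids exceed $p$. So the $(k+1)$-st highest bid satisfies
$$p_\theta\le\max\{p,\ \theta m(x+1)\}\le p+\theta(a-p).$$

If $\theta m(t)>p$, the bidder still wins unit $t$. The integrand defining $\ell(t)$ is then $p_\theta-p\le\theta(a-p)$. If $\theta m(t)\le p$, the integrand is at most $m(t)-p\le(1-\theta)m(t)$. Therefore
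$$
\begin{aligned}
\ell(t)&\le (Z-1)(a-p)+L\int_0^{1/L}m(t)\,\mathbf 1[\theta m(t)\le p]\,d\theta\\
&\le (Z-1)(a-p)+Lp\ \le\ La ,
\end{aligned}
$$
where the last step uses $Z-1\le L$. ∎

Summing (2) over the bidders and applying Lemma 4, we obtain
$$\sum_iD_i\ge m(O\setminus S)-L\,b(S\setminus O)-\sum_{(i,t)\in S}\ell_i(t).\tag{6}$$

**Proof of Theorem 1(a).** Take $L=\alpha-1$. Then $Z=2$, and Lemma 5 applies. Assign to each $(i,t)\in S$ the average value $a_i(t)=v_i(x_i)/x_i$, so that $a(S)=\mathrm{SW}$.

The bids of bidder $i$ in $S\setminus O$ are his lowest winning bids. By NO, the average of all his winning bids is at most $v_i(x_i)/x_i$. Hence $b(S\setminus O)\le a(S\setminus O)$.

In (6), use (3) on $S\setminus O$ and (4) on $S\cap O$. Together with (1), this gives
$$
\begin{aligned}
\sum_iD_i&\ge m(O\setminus S)-L\,a(S\setminus O)-m(S\setminus O)-L\,a(S\cap O)\\
&=\mathrm{OPT}-\mathrm{SW}-L\cdot\mathrm{SW}\ =\ \mathrm{OPT}-\alpha\,\mathrm{SW}.
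\end{aligned}
$$
Taking expectations proves the claim. ∎

**Proof of Theorem 2(a).** Take $L=1+1/\gamma=1.465\ldots$. Then
$$Z=L\ln(1+\gamma)=\gamma-1/\gamma=1.680\ldots,$$
so Lemma 5 applies, and $L+Z-1=\gamma$. MNO gives $b(S\setminus O)\le m(S\setminus O)\le\mathrm{SW}$. Using (3) on all of $S$ in (6), together with (1), we get
$$\sum_iD_i\ge \mathrm{OPT}-\mathrm{SW}-(L-1)\,m(S\setminus O)-(Z-1)\,\mathrm{SW}\ge\mathrm{OPT}-\gamma\,\mathrm{SW}.$$
Taking expectations proves the claim. ∎

## 3. Lower bounds

One construction proves both Theorem 1(b) and Theorem 2(b). Its bid curves of the form $1-\lambda/z$ come from the pure equilibria of [MT]. Spreading the value of a first unit over many bids appears in [KMST, BMTT]. The new ingredient is the branching prior.

**Proposition 6.** Let $0<H<1$, and let $\lambda$ be continuous on $[0,H]$ with
$$0<\lambda(h)\le1-h,\qquad \int_0^H\frac{h}{\lambda(h)}\,dh>1 .\tag{7}$$
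Put
$$G=\int_0^H\frac{dh}{\lambda(h)},\qquad B=G-H+\int_0^H\ln\frac{\lambda(h)}{1-h}\,dh .$$
For every $\varepsilon>0$ there are pure Bayes–Nash equilibria, with finitely supported priors, of the following kinds:

1. in undominated strategies, with $\mathbb E[\mathrm{OPT}]/\mathbb E[\mathrm{SW}]\ge G/B-\varepsilon$;
2. satisfying NO, with $\mathbb E[\mathrm{OPT}]/\mathbb E[\mathrm{SW}]\ge 1+(G-1)/B-\varepsilon$.

*Proof.* For $z\in(0,1]$ define the nondecreasing function
$$\beta_h(z)=\max\{h,\ 1-\lambda(h)/z\}.$$
The two terms agree at $z=\lambda(h)/(1-h)\le1$. Hence
$$\int_0^1\beta_h(z)\,dz=1-\lambda(h)+\lambda(h)\ln\frac{\lambda(h)}{1-h},$$
and so
$$B=\int_0^H\frac1{\lambda(h)}\int_0^1\beta_h(z)\,dz\,dh .\tag{8}$$

**Parameters.** Take positive integers $J,n,M,N$. There are $n$ bidders and $k=nM$ units. Put $\Delta=H/J$. From now on, $h$ ranges over $\{\Delta,2\Delta,\dots,J\Delta\}$. Define $w_h$ and $\eta$ by
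$$w_h=\frac{\Delta}{n\lambda(h)},\qquad \eta\,(n-1)\sum_h h\,w_h=1 .\tag{9}$$
By (7), $\eta\le1$ when $J$ and $n$ are large, which we assume.

**Types and bids.** A type is a pair $(r,d)$ with $0<r\le d$. Its valuation is
$$v(x)=rx+M(d-r)\qquad(x\ge1),$$
which is submodular. We call $r$ the *slope* of the type. The type bids $d$ on each of the first $M$ units and $0$ on the rest. This bid satisfies NO. When everyone bids this way, every bidder wins $M$ units at price $0$, and a bidder of type $(r,d)$ has utility $Md$.

**The prior.** We build a finite tree of weighted states. A state assigns a type to every bidder. It also labels every bidder as *regular* or as the *star*. The labels serve only the analysis, and a bidder observes only his own type.

The root has weight $1$. In it, all bidders are regular and have type $(1,1)$.

Consider a state of depth less than $N$ and weight $\pi$. For each of its regular bidders $i$, of type $(r,d)$ say, and for each $h$, the state has a child of weight $\pi w_h$. In this *$h$-child*:

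- bidder $i$ is the star and keeps his type $(r,d)$;
- the other bidders, numbered $j=1,\dots,n-1$, are regular and have types $\bigl(\eta hr,\ r\beta_h(j/n)\bigr)$.

The prior draws a state with probability proportional to its weight. Since $\eta hr\le r\beta_h(j/n)\le r\le d$, all these types are valid, and the following holds.

> (∗) In every state, the slope of each regular bidder is at most every positive bid.

**Equilibrium.** Fix a bidder $i$, a type $(r,d)$ and any deviation $c$. Put $\theta=c(M+1)/r$. The other bidders submit exactly $k-M$ positive bids.

If $\theta=0$, all those bids still win. Bidder $i$ then gets at most $M$ units and cannot gain.

Suppose $\theta>0$. In each state where he has this type, he wins some $x\ge M$ units at some price $p'$. His gain is
$$r(x-M)-xp'.$$

*States in which $i$ is regular.* If $x=M$, then $p'\ge\theta r$. If $x>M$, a positive bid of another bidder loses, so $p'\ge r$ by (∗). In either case,
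$$\text{gain}\le-Mr\min\{\theta,1\}.\tag{10}$$

*An $h$-child in which $i$ is the star.* If $x=M$, the gain is at most $0$. Otherwise put $j=\lceil(x-M)/M\rceil\le n-1$. Exactly $x-M$ positive bids of the others lose, so
$$\theta r\ge p'\ge r\beta_h(j/n).$$
This implies $h\le\theta$ and $r-p'\le rn\lambda(h)/j$. The gain is at most $(x-M)(r-p')$, and $x-M\le jM$. Thus, in all cases,
$$\text{gain}\le Mrn\lambda(h)\,\mathbf 1[h\le\theta].\tag{11}$$

Every state in which $i$ is a star of type $(r,d)$ has a parent in which he is regular and has the same type. So the states in which he has type $(r,d)$ split into groups. Each group consists of one state where he is regular, of weight $\pi$ say, together with its children (if any) where he is the star. By (10) and (11), the weighted gain in a group is at most
$$\pi Mr\Bigl(-\min\{\theta,1\}+\sum_{h\le\theta}\Delta\Bigr)\le0 .$$
Hence the prescribed bids form a Bayes–Nash equilibrium.

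**The bids are undominated when $M=1$.** In this case the bid is $(d,0,\dots,0)$, and $d=v(1)$. Suppose a possibly mixed strategy weakly dominates it.

Consider opponents with exactly $k-1$ positive bids, all equal to $d$. The argument for (10) shows that any bid with $c(2)>0$ does strictly worse against them, and no bid does better. So the dominating strategy has $c(2)=0$ almost surely.

Among bids with $c(2)=0$, the choice $c(1)=v(1)$ is optimal against every opposing profile. Indeed, if the second bid wins, the outcome does not depend on $c(1)$. Otherwise the bidder faces a second-price auction for one unit. So the strategy is never strictly better, which is a contradiction.

**Welfare.** Let $R_q$ be the sum, over the states of depth $q$, of the state's weight times the total slope of its regular bidders. Then $R_0=n$, and by (9),
$$R_{q+1}=R_q\cdot\eta(n-1)\sum_h hw_h=R_q .$$
Consequently, at every depth $1,\dots,N$ and for every $h$,
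$$\sum_{h\text{-children at that depth}}(\text{weight})\cdot(\text{slope of the star})=nw_h=\frac{\Delta}{\lambda(h)}.\tag{12}$$
Define the Riemann sums
$$G'=\sum_h\frac{\Delta}{\lambda(h)},\qquad B'=\sum_h\frac{\Delta}{\lambda(h)}\cdot\frac1n\sum_{j=1}^{n-1}\beta_h(j/n).$$

An $h$-child whose star has type $(r,d)$ has equilibrium welfare $Md+Mr\sum_j\beta_h(j/n)$. Every type in the tree satisfies $d/r\le1/(\eta\Delta)$. By (12), each positive depth therefore contributes weighted equilibrium welfare at most
$$k\Bigl(B'+\frac{G'}{n\eta\Delta}\Bigr).\tag{13}$$

We use two lower bounds on the optimum. Giving all units to the star yields welfare at least $kr$. So each positive depth contributes weighted optimal welfare at least
$$kG'.\tag{14}$$
Alternatively, give one unit to each regular bidder and the rest to the star. This yields welfare at least
$$(k-n)r+Mr\sum_{j=1}^{n-1}\bigl(\beta_h(j/n)-\eta h\bigr).$$
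By (12) and (9), the contribution of each positive depth is then at least
$$k\bigl((1-1/M)G'+B'-1\bigr).\tag{15}$$

The root contributes only $k$ to each total, so it is negligible as $N\to\infty$. For fixed $J$, the number $\eta$ has a positive limit as $n\to\infty$, so the error term $G'/(n\eta\Delta)$ in (13) vanishes. If we then let $J\to\infty$, we have $G'\to G$, and $B'\to B$ by (8).

For claim 1, take $M=1$ and compare (14) with (13). For claim 2, let $M\to\infty$ and compare (15) with (13). ∎

**Proof of Theorem 1(b).** Take $H=1/(\alpha-1)=0.7968\ldots$ and $\lambda\equiv1-H$. The definition of $\alpha$ says that $\ln(1-H)=-2H$. Condition (7) holds because $H^2/(2(1-H))>1.5$. We have
$$G=\frac{H}{1-H},\qquad B=G+\ln(1-H)=G-2H=\frac{H(2H-1)}{1-H}.$$
Since $G-1=(2H-1)/(1-H)$, Proposition 6(2) gives ratios approaching
$$1+\frac{G-1}{B}=1+\frac1H=\alpha .\qquad∎$$

**Proof of Theorem 2(b).** Take $H=7/9$ and $\lambda(h)=\frac12-\frac{5h}{14}$. Then $0<\lambda(h)\le1-h$ on $[0,H]$. Direct integration gives
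$$G=\tfrac{14}{5}\ln\tfrac94=2.270604\ldots,\qquad \int_0^H\frac{h\,dh}{\lambda(h)}=\tfrac{14}{5}\bigl(\tfrac G2-\tfrac79\bigr)=1.0010\ldots>1,$$
$$B=\tfrac{32}{5}\ln3-\tfrac{37}{5}\ln2-\tfrac79=1.124051\ldots.$$
Thus $G/B>2.02$, and Proposition 6(1) applies. ∎

## 4. Uncertain supply: proof of Theorem 2(c)

Valuations and bids now have a fixed length $K$, and the supply $k\le K$ is random. Lemmas 4 and 5 hold for each realized $k$ with the same proofs. The deviation $\theta m_i$ does not depend on $k$, so the upper bound $\gamma$ still holds.

For the lower bound we adapt the tree of Section 3.

**Parameters.** Let $F(h)=h/(1-h)$, and choose $H<1$ with $F(H)>\gamma$. Then
$$\int_0^Hh\,dF(h)=F(H)-\ln(1+F(H))>1 .\tag{16}$$
Take $J$ large and $\varepsilon>0$ small. Put $\Delta=H/J$, $h_j=j\Delta$, and
$$g_j=(1-\varepsilon)\bigl(F(h_j)-F(h_{j-1})\bigr)\qquad(1\le j\le J).$$
Choose integers $1=K_0<K_1<\dots<K_J=K$ that grow fast enough that
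$$K_1\ge1/\varepsilon,\qquad \sum_jg_jK_{j-1}/K_j\le\varepsilon\Delta .$$
Define $\eta$ by $\eta\sum_jg_jh_j(1-1/K_j)=1$. By (16), we may assume $\eta\le1$.

**The prior.** There are $K$ bidders. A type $r\ge0$ has valuation $v(x)=rx$ and bids $(r,0,\dots,0)$. The root has weight $1$, supply $K$, and $K$ regular bidders of type $1$.

In a state of weight $\pi$ and depth less than $N$, each regular bidder, of type $r$ say, generates one child for each $j$. This child has weight $\pi\eta g_j/K_j$ and supply $K_j$. In it, that bidder is the star and keeps type $r$. Another $K_j-1$ bidders are regular of type $h_jr$. The remaining bidders have type $0$ and generate no children.

In every state, each bidder of positive type wins one unit at price $0$. The bids of positive types are undominated by the argument in Section 3. For type $0$, bidding zero is always optimal.

**Equilibrium.** Consider a deviation $c$ by a type $r>0$, and put $\theta=c(2)/r$. As before, we may assume $\theta>0$, and the gain in a state where the bidder is regular is at most $-r\min\{\theta,1\}$.

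Let $x_j$ be the number of units he wins as the star in the $j$-th child of that state. If $x_j\ge2$, both the price and $c(x_j)$ are at least $h_jr$. In particular, if $\theta<\Delta$, he gains in no child.

Suppose $\theta\ge\Delta$. Let $q$ be the largest $j$ with $x_j>K_{j-1}$, or $q=0$ if there is none. Then $h_q\le\min\{\theta,1\}$.

- For $j>q$, his gain is at most $rK_{j-1}$.
- For $j\le q$, the price is at least $h_qr$. This was noted above for $j=q$. For $j<q$ it holds because his own first $K_j+1\le x_q$ bids are all at least $h_qr$. So his gain is at most $rK_j(1-h_q)$.

His weighted gain over the children, divided by $\pi$, is therefore at most
$$r\bigl((1-\varepsilon)F(h_q)(1-h_q)+\varepsilon\Delta\bigr)=r\bigl((1-\varepsilon)h_q+\varepsilon\Delta\bigr)\le r\min\{\theta,1\}.$$
Grouping the states as in Section 3 shows that the bids form a Bayes–Nash equilibrium.

**Welfare.** By the choice of $\eta$, the weighted total slope of the regular bidders is the same at every depth. A $j$-th child with a star of type $r$ has optimal welfare $rK_j$ and equilibrium welfare $r(1+(K_j-1)h_j)$. As $N\to\infty$, the welfare ratio therefore tends to
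$$\frac{\sum_jg_j}{\sum_jg_j\bigl(1/K_j+(1-1/K_j)h_j\bigr)}.$$
As $\varepsilon\to0$ and $J\to\infty$, this tends to $F(H)/\bigl(F(H)-\ln(1+F(H))\bigr)$. Letting $F(H)$ decrease to $\gamma$ gives the limit $\gamma$. ∎

## 5. Complete information: proof of Theorem 3

The valuations, and hence the optimal allocation $(y_i)$, are now fixed. In a correlated equilibrium, no bidder gains by replacing his bid with a function of that bid.

Fix a bidder and drop his index. For $1\le q\le y$, consider the deviation
$$b\ \longmapsto\ b^q=\bigl(m(1),\dots,m(q),b(q+1),\dots,b(k)\bigr).$$
By MNO, $b^q$ is nonincreasing and satisfies MNO. Let $x$ be the number of units he wins with $b$.

If $x\ge q$, the deviation only raises winning bids. The allocation and the price do not change.

If $x<q$, then by (F1) the deviation wins some $x'\le q$ units. We claim that its utility is at least $v(q)-q\,s(q)$.

- If $x'=q$, the price is $\max\{s(q),b(q+1)\}$. This equals $s(q)$, because $b(q+1)\le b(q)\le s(q)$.
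- If $x'<q$, the price is at most the winning bid $s(x'+1)\le s(q)$. Also, each unit $t$ with $x'<t\le q$ has $m(t)\le s(t)\le s(q)$. So the utility is at least $v(x')-x's(q)\ge v(q)-q\,s(q)$.

His original utility is at most $v(x)$. The equilibrium condition therefore gives
$$\mathbb E\bigl[\mathbf 1[x<q]\;s(q)\bigr]\ge\mathbb E\Bigl[\mathbf 1[x<q]\;\frac{v(q)-v(x)}{q}\Bigr].\tag{17}$$

By MNO and Lemma 4, every realization satisfies $\mathrm{SW}\ge m(S\cap O)+s(O\setminus S)$. Summing (17) over all bidders $i$ and all $q\le y_i$ yields
$$\mathbb E[\mathrm{SW}]\ge\sum_i\mathbb E\Bigl[v_i(\min\{x_i,y_i\})+\sum_{q=x_i+1}^{y_i}\frac{v_i(q)-v_i(x_i)}{q}\Bigr].$$

We bound the bracket pointwise, using the calculation from [MT, Theorem 1]. If $x\ge y$, the bracket equals $v(y)$. If $x<y$, put $\sigma=(v(y)-v(x))/(y-x)$. Submodularity gives $\sigma\le v(y)/y$, and $v(q)-v(x)\ge\sigma(q-x)$ for $x<q\le y$. So the bracket is at least
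$$v(y)-\sigma x\sum_{q=x+1}^{y}\frac1q\ \ge\ v(y)\Bigl(1-\frac xy\ln\frac yx\Bigr)\ \ge\ \Bigl(1-\frac1e\Bigr)v(y),$$
where $\frac xy\ln\frac yx$ is read as $0$ when $x=0$. Summing over the bidders proves the theorem. ∎
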